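\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\shat}{\widehat{s}}
\newcommand{\yhat}{\widehat{y}}
\DeclareMathOperator{\trunc}{trunc}
\DeclareMathOperator{\lead}{top}

\title{Reproducible Computation of Sums and\\ the Log-Sum-Exp Function in Minimal Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A floating-point sum depends on the order of its terms, and so do quantities
built from it, such as log-sum-exp and softmax. Reproducible algorithms remove
this dependence in one pass over the data by keeping a larger accumulator, but
it has not been known how large the accumulator must be. We show that for $n$
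terms and precision $p$ the extra storage that is necessary and sufficient is
$\min_J(p/J+J\log_2n)$ bits, where $J$ runs over the positive integers, up to
a factor $1+O(\log p/\log n)$. The lower bound applies to every one-pass
algorithm, provided that the exponent range is wide enough. It shows that
binned summation, which shifts by the largest term, is asymptotically optimal
for its error bound. For nonnegative terms and a relative error bound we give
an algorithm that shifts by the sum instead, saves $\log_2n$ bits, and is again
asymptotically optimal. We deduce the storage needed to evaluate log-sum-exp
reproducibly.
\end{abstract}

\section{Introduction}

Scientific codes, database systems, and neural networks all reduce long vectors
to a sum
\[
   s=\sum_{i=1}^n x_i ,
\]
or to the log-sum-exp function
\begin{equation}\label{lse}
   y=\log\sum_{i=1}^n \eu^{z_i},
\end{equation}
whose gradient is softmax. On a parallel machine the order of the terms is
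often decided at run time, and rounding errors then make the result vary from
run to run. An algorithm is called \emph{reproducible} if its output is the
same for every ordering of the data.

With $u=2^{-p}$, two standards of accuracy for a computed sum $\shat$ are in
use:
\begin{align}
   |\shat-s| &\le nu\|x\|_1, \label{err1}\\
   |\shat-s| &\le nu\|x\|_\infty. \label{errinf}
\end{align}
Recursive summation of $p$-bit floating-point numbers with round to nearest
satisfies \eqref{err1} \cite{rump12}, and it therefore satisfies
\eqref{errinf} if the precision is raised to $p+\log_2n$. It stores one
significand and one exponent, but it is not reproducible.

One way to obtain reproducibility is to form the sum exactly in a long
accumulator \cite{cdgi15}, \cite{kuli13}, \cite{neal15}, whose length grows
linearly with the exponent range. Another is to find $\|x\|_\infty$ in a
preliminary pass and then round all the terms to a common grid \cite{deng13}.
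The binned algorithm of Demmel and Nguyen \cite{deng15}, developed further by
Ahrens, Demmel, and Nguyen \cite{adn20}, needs neither a long accumulator nor
a second pass. It cuts the exponent range into fixed bins and keeps an exact
sum for each of the few bins nearest the largest term. This is the method of
the ReproBLAS, where the default accumulator occupies six double precision
words and achieves \eqref{errinf} with $p=80$, apart from underflow and the
final rounding.

Log-sum-exp raises the same issue. The usual one-pass evaluation subtracts a
running maximum from the $z_i$ and rescales the partial sum whenever the
maximum changes \cite{migi18}, so its result depends on how the data is ordered
and split \cite{rhyn26}. A recent remedy is to fix the shift in advance from an
estimate of $y$ \cite{acha26}.

Keeping the accumulator small is one of the design goals of \cite{adn20},
because blocked matrix computations hold many accumulators in fast memory at
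once. The same constraint arises in database aggregation \cite{maha18}. How
small can it be? We know of no lower bound showing that reproducibility costs
any storage at all.

In this work we answer the question asymptotically. Write $\ell=\log_2n$ and
\begin{equation}\label{Phi}
   \Phi(p,\ell)=\min_{J=1,2,\dots}\Bigl(\frac pJ+J\ell\Bigr).
\end{equation}
We show that the least storage of a reproducible one-pass algorithm is
$p+\ell+\Phi$ bits for \eqref{errinf}, and $p+\Phi$ bits for \eqref{err1} with
nonnegative data. These formulas hold up to a factor $1+O(\log p/\ell)$ on
$\Phi$, under the conditions of Corollary~\ref{cor.main}. In both cases, then,
reproducibility adds $\Phi$ bits to the storage of recursive summation. The
first value is attained by binned summation. The second is attained by a new
algorithm, which also gives an optimal accumulator for \eqref{lse}.

The lower bound is the main part of the paper. Its starting point, that the
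inputs an order-independent algorithm cannot tell apart have a linear structure,
is due to Ganguly \cite{gang07} and underlies the reduction of Li, Nguyen, and
Woodruff \cite{lnw14} from streaming algorithms to linear sketches. Those
results concern very long streams with deletions, and they can fail when the
length is restricted \cite{kapr20}. We need a version for exactly $n$ terms
that preserves the leading constant, and we prove one directly.

Section~\ref{sec.model} defines the storage of an algorithm.
Section~\ref{sec.binned} analyzes binned summation and section~\ref{sec.sum}
presents the new algorithm. In section~\ref{sec.coll} we study the inputs that
lead an arbitrary algorithm to the same state, and in section~\ref{sec.lower}
we derive the lower bounds. Log-sum-exp and softmax are treated in
section~\ref{sec.lse}, and section~\ref{sec.conc} contains our conclusions.

Throughout, $p$ and $\ell$ are positive integers and $n=2^\ell$; shorter
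vectors are padded with zeros. Absolute values of vectors and inequalities
between them are componentwise, and $t_+=\max(t,0)$.

\section{Storage model}\label{sec.model}

The terms $x_i$ are drawn from a set $X\subset\mathbb R$ of \emph{range} $r$.
By this we mean that, for some integer $\nu$, the nonzero elements of $X$ have
magnitude in $[2^\nu,2^{\nu+r})$, and $X$ contains $0$ and
$2^\nu,\dots,2^{\nu+r-1}$. The finite numbers of a binary floating-point format
form such a set. The length of their significands will play no part.

A \emph{one-pass algorithm of size $B$} reads $x_1,\dots,x_n$ in turn and,
between one term and the next, is in one of at most $2^B$ states. The new state
may be any function of the old state, the term $x_i$, and the index $i$. The
output $\shat$ may be any real function of the final state. Thus $B$ counts the
bits carried from term to term, and not the temporary workspace for an update.

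Reproducibility requires only that $\shat$ be unchanged when the $x_i$ are
permuted. The states themselves may depend on the order. The model therefore
includes, for example, any attempt to accumulate in higher precision and remove
the dependence on the order by a final rounding.

Our algorithms have a stronger property. Their state is a function of the
multiset of terms read, and the states of two lists determine the state of
their concatenation. We call such an algorithm \emph{mergeable}. It returns the
same result for every ordering and every parallel reduction tree.

Taking $J=1$ and $J=\lceil\sqrt{p/\ell}\,\rceil$ in \eqref{Phi} gives the upper
bounds in
\begin{equation}\label{Phibounds}
   \max\bigl(\ell,2\sqrt{p\ell}\,\bigr)\le\Phi(p,\ell)
   \le\min\bigl(p,2\sqrt{p\ell}\,\bigr)+\ell ,
\end{equation}
and the lower bounds hold for each $J$ separately. The first choice is optimal
when $p\le2\ell$.

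\section{Binned algorithm and error analysis}\label{sec.binned}

We first put the method of \cite{adn20}, \cite{deng15} in a form that uses
integers, so that its storage can be counted. The algorithm is theirs, with
truncation in place of rounding to nearest.

Let $J$ attain the minimum in \eqref{Phi}, and set $W=\lceil p/J\rceil$ and
$\beta=2^W$. Since $p\le JW\le p+J-1$, we have
\begin{equation}\label{W}
   \beta^{-J}\le u,\qquad (J+1)W\le p+p/J+J .
\end{equation}
For each integer $j$ define the shifted sum and the digit sum
\[
   A_j=\sum_{i=1}^n\trunc(\beta^{-j}x_i),\qquad D_j=A_j-\beta A_{j+1},
\]
where $\trunc$ rounds toward zero. Both are additive under concatenation of
lists. Each term contributes one signed base-$\beta$ digit to $D_j$ and loses
less than $1$ in the truncation, so
\begin{equation}\label{AD}
   |D_j|\le n(\beta-1),\qquad |s-\beta^jA_j|\le n\beta^j .
\end{equation}

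For $x\ne0$ let the \emph{level} $k$ be the integer with
$\beta^{k+J}\le\|x\|_\infty<\beta^{k+J+1}$. Then $A_j=D_j=0$ for $j>k+J$. The
state consists of $k$ and $D_k,\dots,D_{k+J}$. A list of zeros has a special
state, which is neutral under merging and has output $0$. A term is read by
merging in the state of the list that contains only that term.

\begin{algorithm}[shift by the maximum]\label{alg.max}
Given the states $(k',D')$ and $(k'',D'')$ of two lists, this algorithm forms
the state of their concatenation and the output $\shat$.
\end{algorithm}
\begin{tabbing}
\qquad\=\quad\=\kill
\>1\>$k=\max(k',k'')$\\
\>2\>for $j=k\colon k+J$, \ $D_j=D'_j+D''_j$, \ end\\
\>3\>$\shat=\sum_{j=k}^{k+J}\beta^jD_j$
\end{tabbing}

Every digit sum needed on line 2 is either stored or zero. The output is
$\beta^kA_k$, so by \eqref{W} and \eqref{AD}
\[
   |\shat-s|\le n\beta^k\le n\beta^{-J}\|x\|_\infty\le nu\|x\|_\infty .
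\]
The level takes at most $r$ values and each $D_j$ takes fewer than $2n\beta$,
so there are at most $r(2n\beta)^{J+1}$ states, including the special one. The
size is therefore at most $(J+1)(W+\ell+1)+\log_2r$, which we bound using
\eqref{W}.

\begin{theorem}[Binned summation]\label{thm.max}
Algorithm~\ref{alg.max} is mergeable, satisfies \eqref{errinf}, and has size
\[
   B\le p+\ell+\Phi(p,\ell)+2J+1+\log_2r .
\]
\end{theorem}

The two terms in \eqref{Phi} can be seen here. Wide bins hold about $p/J$ bits
more than the accuracy requires, while each additional bin needs its own
$\ell$ bits for carries.

\section{Algorithm with shifting by the sum}\label{sec.sum}

Suppose now that the $x_i$ are nonnegative, as they are for log-sum-exp and for
norms, so that \eqref{err1} is a relative error bound. Algorithm~\ref{alg.max}
satisfies it, but is wasteful: when many terms are close to the maximum, the
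sum is large and the lowest bins are not needed.

It would be better to let $s$ determine the level, but $s$ is known only
approximately, and an approximation that depends on the order cannot be used.
We use the shifted sums themselves. They are nonnegative and satisfy
$\beta A_{j+1}\le A_j$. For $x\ne0$ we redefine the level as
\begin{equation}\label{level}
   k=\min\{\,j: A_j<\beta^{J+1}\,\}.
\end{equation}
This depends only on the multiset of terms, and it cannot decrease when terms
are appended. Moreover $A_j=0$ for $j>k+J$.

We store $k$, the integer $A_k$, and the $J$ \emph{carries}
\begin{equation}\label{carry}
   C_j=\lfloor A_{j-1}/\beta\rfloor-A_j=\lfloor D_{j-1}/\beta\rfloor,
   \qquad j=k+1\colon k+J .
\end{equation}
By \eqref{AD}, $0\le C_j<n$. The state determines $A_j$ for every $j\ge k$,
through the recurrence $A_j=\lfloor A_{j-1}/\beta\rfloor-C_j$. Lists of zeros
and single terms are handled as before.

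\begin{algorithm}[shift by the sum]\label{alg.sum}
Given the states of two lists of nonnegative numbers, with levels $k'$ and
$k''$, this algorithm forms the state of their concatenation and the output
$\shat$.
\end{algorithm}
\begin{tabbing}
\qquad\=\quad\=\kill
\>1\>$k=\max(k',k'')$\\
\>2\>recover $A'_j$ and $A''_j$ for $j=k\colon k+J+1$\\
\>3\>for $j=k\colon k+J+1$, \ $A_j=A'_j+A''_j$, \ end\\
\>4\>if $A_k\ge\beta^{J+1}$, \ $k=k+1$, \ end\\
\>5\>store $k$, $A_k$, and the carries \eqref{carry}\\
\>6\>$\shat=\beta^kA_k$
\end{tabbing}

The level of the concatenation is at least $\max(k',k'')$. On line 3 we have
$A_k<2\beta^{J+1}$ and hence $A_{k+1}<\beta^{J+1}$. A single increment
therefore suffices, and the state on line 5 is the one defined by \eqref{level}
and \eqref{carry}.

To see what the carries do, take $\beta=4$ and $J=1$. The lists $(7,7)$ and
$(8,6)$ both have $k=0$ and $A_0=14$, but their carries are $1$ and $0$.
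Appending the term $3$ raises the level to $1$, with $A_1=2$ and $A_1=3$,
respectively. The carry undoes the effect of digits that would have been
discarded on arrival had the level risen earlier.

Turning to the error, the minimality of $k$ gives
$s\ge\beta^{k-1}A_{k-1}\ge\beta^{k+J}$, and so
\[
   0\le s-\shat\le n\beta^k\le n\beta^{-J}s\le nus .
\]
We also have $\beta^{k+J}\le s<2^{\nu+r+\ell}$ and
$\beta^{k+J+1}>\|x\|_\infty\ge2^\nu$, so $k$ takes at most $r+\ell$ values. The
rest of the state occupies $(J+1)W+J\ell$ bits. With \eqref{W}, this proves the
next theorem.

\begin{theorem}[Summation of nonnegative terms]\label{thm.sum}
For nonnegative data, Algorithm~\ref{alg.sum} is mergeable, satisfies
\eqref{err1}, and has size
\[
   B\le p+\Phi(p,\ell)+J+\log_2(r+\ell+1).
\]
\end{theorem}

Table~\ref{table.size} evaluates the two storage counts for some values of $p$
and $\ell$. The saving is $\ell+J+1$ bits. These are counts for packed integers
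and say nothing about speed; the format of \cite{adn20} is chosen so that the
updates can be done with floating-point instructions.

\begin{table}[t]
\caption{Bits stored by the two algorithms, excluding the level.}
\label{table.size}
\begin{center}\small
\begin{tabular}{rrrrcc}\toprule
$p$&$\ell$&$J$&$\Phi$&Algorithm~\ref{alg.max}&Algorithm~\ref{alg.sum}\\\midrule
24&12&1&36&74&60\\
53&20&2&66.5&144&121\\
80&64&1&144&290&224\\
113&20&2&96.5&234&211\\
237&20&3&139&400&376\\\bottomrule
\end{tabular}
\end{center}
\end{table}

\section{Collisions}\label{sec.coll}

Could some entirely different algorithm do better? In this section and the next
we fix an arbitrary reproducible one-pass algorithm of size $B$. We assume that
for nonnegative data it satisfies either \eqref{err1} (``case 1'') or
\eqref{errinf} (``case $\infty$''), and we treat the two cases together. Let
\[
   \mu=\lceil\log_2(9p^2)\rceil,\qquad m=2^\mu,
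\]
and assume that
\begin{equation}\label{hyp}
   r\ge m,\qquad \ell>4\mu,\qquad p\ge\ell+8\mu .
\end{equation}
These conditions imply $m\ge64$ and $nu\le m^{-8}$. We will use slightly
reduced versions of $p$, $\ell$, and $n$,
\[
   P=p-11\mu,\qquad \lambda=\ell-4\mu,\qquad N=2^\lambda=n/m^4,
\]
which satisfy $1\le\lambda\le P-1$.

After scaling, we may suppose that $X$ contains $2^1,\dots,2^m$. We use only
these terms and zeros. A list is then described, up to order, by a \emph{count
vector} $a\in\mathbb Z^m$, where $a_j\ge0$ is the number of terms equal to
$2^j$. If there are at most $n$ nonzero terms, reproducibility means that the
output $\shat(a)$ is well defined. The exact sum is
\[
   s(a)=\sum_{j=1}^m a_j2^j ,
\]
which we regard as a linear functional on $\mathbb R^m$.

For each \emph{scale} $E=1\colon m$ define $\kappa^E\in\mathbb Z^m$ by
$\kappa^E_j=0$ for $j>E$ and, for $j\le E$,
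\[
   \kappa^E_j=\begin{cases}\min(N,2^{E-j})&\text{in case 1},\\
                           N&\text{in case $\infty$}.\end{cases}
\]
Note that $\kappa_j^E$ is nondecreasing in $E$ and nonincreasing in $j$. A count
vector $a\le20m^2\kappa^E$ has at most $20m^3N\le n/2$ terms, and in either case
the relevant norm of the data is at most $20m^3\,2^E$. Hence
\begin{equation}\label{tol}
   |\shat(a)-s(a)|\le\eta_E:=20m^3nu\,2^E
   \qquad\text{for }0\le a\le20m^2\kappa^E .
\end{equation}

For a count vector with at most $n/2$ terms, let $\sigma(a)$ be the state
reached after reading these terms in increasing order, followed by enough zeros
to make exactly $n/2$ inputs. A \emph{collision at scale $E$} is a difference
$w=a'-a$ of count vectors with
\[
   0\le a,a'\le8m\kappa^E,\qquad \sigma(a)=\sigma(a').
\]
Then $|w|\le8m\kappa^E$, and $-w$ is also a collision. Let $U_E$ be the real
span of the collisions at scale $E$, with $U_0=\{0\}$. Vectors in $U_E$ vanish
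beyond index $E$, and
\[
   U_0\subseteq U_1\subseteq\dots\subseteq U_m .
\]

A collision cannot be detected in the output. Indeed, let $w=a'-a$ be as above
and let $b$ be a count vector with $8m\kappa^E\le b\le20m^2\kappa^E$. The vector
$b-a$ is nonnegative and has at most $n/2$ terms. Use it, padded with zeros, as
the second half of the input, with either $a$ or $a'$ as the first half. The two
runs are in the same state at the midpoint, so they have the same output. Their
count vectors are $b$ and $b+w$, and therefore
\begin{equation}\label{move}
   \shat(b+w)=\shat(b)\qquad\text{for }8m\kappa^E\le b\le20m^2\kappa^E .
\end{equation}

We can now bound $s$ on the whole subspace $U_E$. The device is to follow a line
segment by a lattice path, as in the Steinitz lemma. Let $v\in U_E$ with
$|v|\le\kappa^E$, and write
\[
   v=\sum_k\alpha_kw_k,\qquad\alpha_k\ge0,
\]
using at most $m$ collisions $w_k$. The $\alpha_k$ may be very large. As $\xi$
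increases from $0$ to $1$, the vector $\sum_k\lfloor\xi\alpha_k\rfloor w_k$
moves from $0$ to $c_*=\sum_k\lfloor\alpha_k\rfloor w_k$ by steps $w_k$; we take
simultaneous steps one at a time. Every vector $c$ visited differs from some
$\xi v$ by a combination of the $w_k$ with coefficients in $[-1,1]$, so
$|c|\le(8m^2+1)\kappa^E$.

With $b=10m^2\kappa^E$, all the vectors $b+c$ and $b+w_k$ lie between
$8m\kappa^E$ and $20m^2\kappa^E$. Repeated use of \eqref{move} gives
$\shat(b+c_*)=\shat(b)=\shat(b+w_k)$, and then \eqref{tol} gives
$|s(c_*)|\le2\eta_E$ and $|s(w_k)|\le2\eta_E$. Since $v-c_*$ is a combination of
the $w_k$ with coefficients in $[0,1)$,
\[
   |s(v)|\le2(m+1)\eta_E=40m^3(m+1)nu\,2^E .
\]
Using $40(m+1)\le m^2$, we arrive at the following bound.

\begin{lemma}[Span of the collisions]\label{lem.span}
If $v\in U_E$ and $|v|\le\kappa^E$ then
\[
   |s(v)|\le m^5nu\,2^E=m^9Nu\,2^E .
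\]
\end{lemma}

Next we apply the lemma to binary digits. Let $\mathcal D$ be the set of vectors
in $\{0,1\}^m$ that do not contain $\mu+1$ consecutive ones. Of the $2^L$ binary
vectors supported on a given interval of $L\le m$ indices, at most
$L2^{L-\mu-1}\le2^{L-1}$ contain such a run. Hence
\begin{equation}\label{many}
   \text{at least $2^{L-1}$ vectors of $\mathcal D$ are supported on that interval.}
\end{equation}
Let $\Delta$ be the set of nonzero differences of vectors in $\mathcal D$, and
let $\lead(\delta)$ be the largest index at which $\delta\in\Delta$ is nonzero.

Excluding long runs limits the cancellation in $s(\delta)$. Suppose that
$\delta=d-d'$ has $\lead(\delta)=j$ with, say, $d_j=1$ and $d'_j=0$. Regarding
entries with nonpositive index as zero, we have $d'_i=0$ for some $i$ with
$j-\mu-1\le i<j$. Consequently
\[
   |s(\delta)|\ge2^j-\sum_{h<j,\ h\ne i}2^h=2^i\ge\frac{2^j}{2m},
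\]
where $h$ runs over all integers in the indicated range.

If in addition $\delta\in U_E$, then $j\le E$ and
$|\kappa^E_j\delta|\le\kappa^E$. Lemma~\ref{lem.span} yields
\[
   \kappa^E_j\,2^j\le2m^6nu\,2^E .
\]
As $2m^6nu<1$, this rules out $\kappa^E_j=2^{E-j}$. So $\kappa^E_j=N$, and
$2^j\le2m^{10}u\,2^E\le2^{E-P}$. In words, only digits well below the current
scale can be forgotten.

\begin{lemma}[Forgotten digits]\label{lem.digits}
Every $\delta\in\Delta\cap U_E$ has $\lead(\delta)\le E-P$.
\end{lemma}

\section{Lower bounds}\label{sec.lower}

Define
\[
   \gamma(E)=\max\{\,\lead(\delta):\delta\in\Delta\cap U_E\,\},
\]
with $\gamma(E)=0$ if the set is empty. This function is nondecreasing, and
Lemma~\ref{lem.digits} says that
\begin{equation}\label{gamma}
   \gamma(E)\le(E-P)_+ .
\end{equation}
We call $E$ a \emph{jump} if $\gamma(E)>\gamma(E-1)$. Every jump exceeds $P$.

The idea of the proof is that the algorithm must pay whether jumps are rare or
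frequent. If they are rare, it retains a long string of digits. If they are
frequent, it must keep the equivalent of a carry counter for each jump that is
about to occur.

To make this precise, fix a scale $E$ and any jumps
\[
   E<F_1<\dots<F_I\le E+P ,
\]
where $I=0$ is allowed. Because $F_i$ is a jump, the finite set
$\Delta\cap U_{F_i}$ is not contained in $U_{F_i-1}$. Choose a linear functional
$\phi_i$ that vanishes on $U_{F_i-1}$ but not on all of $\Delta\cap U_{F_i}$.
Then choose $v_i\in\Delta\cap U_{F_i}$ to \emph{maximize} $|\phi_i|$. By
Lemma~\ref{lem.digits}, $v_i$ is supported on indices at most $F_i-P\le E$.

Put $K_0=\kappa^E_E$ and $K_i=\kappa^E_{F_i-P}$ for $i=1\colon I$, and let $e_E$
be the $E$th unit vector. Consider the vectors
\begin{equation}\label{family}
   a=2m\kappa^E+d+4t_0e_E+2\sum_{i=1}^It_iv_i ,
\end{equation}
where $d\in\mathcal D$ is supported on the indices $\gamma(E)+1,\dots,E$ and
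the $t_i$ are integers with $0\le t_i<K_i$. We have $0\le d\le\kappa^E$,
$0\le t_0e_E\le\kappa^E$, and $|t_iv_i|\le\kappa^E$. Since $I\le m$, it follows
that $0\le a\le(4m+5)\kappa^E\le8m\kappa^E$.

We claim that different choices of $(d,t_0,\dots,t_I)$ give different states
$\sigma(a)$. If two choices give the same state then their difference satisfies
\begin{equation}\label{diff}
   \delta+4\tau_0e_E+2\sum_{i=1}^I\tau_iv_i\in U_E ,
\end{equation}
where $\delta\in\Delta\cup\{0\}$ is supported on $\gamma(E)+1,\dots,E$ and the
$\tau_i$ are integers. We show in three steps that $\delta$ and all the $\tau_i$
vanish.

First, suppose that $\tau_0\ne0$. This can happen only in case $\infty$, since
$K_0=1$ in case 1. Let $F=F_I$, or $F=E$ if $I=0$. By \eqref{diff}, the vector
$v=\delta+4\tau_0e_E$ lies in $U_F$. Its entries are at most $5|\tau_0|$ in
modulus, and
\[
   |s(v)|\ge(4|\tau_0|-2)2^E\ge2|\tau_0|2^E .
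\]
Applying Lemma~\ref{lem.span} at scale $F$ to $Nv/(5|\tau_0|)$ gives
\[
   \tfrac25N2^E\le m^9Nu\,2^{E+P}=m^{-2}N2^E ,
\]
which is false. Hence $\tau_0=0$.

Second, suppose that some $\tau_i\ne0$, and take the largest such $i$. Both
$U_E$ and $v_1,\dots,v_{i-1}$ lie in $U_{F_i-1}$, so \eqref{diff} implies that
$\delta+2\tau_iv_i\in U_{F_i-1}$. Therefore $\delta\in U_{F_i}$ and
\[
   |\phi_i(\delta)|=2|\tau_i|\,|\phi_i(v_i)|>|\phi_i(v_i)| .
\]
In particular $\delta\ne0$, so $\delta\in\Delta\cap U_{F_i}$, contrary to the
choice of $v_i$.

Third, \eqref{diff} has now been reduced to $\delta\in U_E$. A nonzero $\delta$
would have $\lead(\delta)>\gamma(E)$, which is impossible. The claim is proved,
and we count the choices in \eqref{family} by means of \eqref{many}.

\begin{lemma}[Number of states]\label{lem.count}
For any scale $E$ and any jumps $E<F_1<\dots<F_I\le E+P$,
\[
   B\ge E-\gamma(E)-1+\lambda_0+\sum_{i=1}^I\min(\lambda,E+P-F_i),
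\]
where $\lambda_0=0$ in case $1$ and $\lambda_0=\lambda$ in case $\infty$.
\end{lemma}

It remains to find a scale at which the right-hand side is large. Set $Q=P-1$.
Our aim is the inequality
\begin{equation}\label{aim}
   B\ge Q-1+\lambda_0+\Phi(Q,\lambda).
\end{equation}
Let $E_0=P$, let $E_1<E_2<\cdots$ be all the jumps, and let $G_i=E_i-E_{i-1}$
be the gaps between them.

Suppose first that for some $i\ge0$ we have $E_i+2P\le m$ and there is no jump
in $(E_i,E_i+2P]$. At $E=E_i+2P$ we then have
$\gamma(E)=\gamma(E_i)\le E-3P$ by \eqref{gamma}. Lemma~\ref{lem.count} with
$I=0$ gives $B\ge3P-1+\lambda_0$. This implies \eqref{aim}, because
$\Phi(Q,\lambda)\le Q+\lambda\le2P$.

We may therefore assume that
\begin{equation}\label{gaps}
   E_i\le m-2P\quad\Longrightarrow\quad
   E_{i+1}\text{ exists and }G_{i+1}\le2P .
\end{equation}
Call an index $i\ge1$ \emph{dominant} if $G_k\le G_i$ for every $k>i$ with
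$E_{k-1}<E_i+P$. To find one, start from $i=1$, for which $E_1\le3P$ and
$G_1\le2P$. While $i$ is not dominant, replace it by an index $k$ that violates
the condition. As long as $E_i+3P\le m$, \eqref{gaps} shows that $G_k\le2P$ and
$E_k\le E_i+3P$. Each replacement increases the gap, which is an integer between
$1$ and $2P$, so there are at most $2P-1$ replacements. Throughout the process
$E_i\le6P^2$, and hence $E_i+3P\le9p^2\le m$, as required.

Let $i$ be the dominant index so obtained and put $G=G_i$. Induction on $h$,
using \eqref{gaps} and dominance, shows that $E_{i+h}$ exists and
\[
   E_{i+h}\le E_i+hG\qquad\text{whenever }0\le hG\le Q .
\]
Apply Lemma~\ref{lem.count} to these jumps at the scale $E=E_i-1$. By
\eqref{gamma}, $\gamma(E)=\gamma(E_{i-1})\le E_{i-1}-P$, so that
$E-\gamma(E)\ge Q+G$. Also $E+P-E_{i+h}\ge Q-hG\ge0$. Thus
\[
   B\ge Q-1+\lambda_0+\Psi,\qquad
   \Psi=G+\sum_{h\ge0}\min\bigl(\lambda,(Q-hG)_+\bigr),
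\]
and \eqref{aim} will follow once we show that $\Psi\ge\Phi(Q,\lambda)$. Recall
that $Q\ge\lambda$, so the term with $h=0$ equals $\lambda$.

If $G\le\lambda$, the term with index $h\ge1$ is at least
\[
   \min\bigl(G,(Q-hG)_+\bigr)=(Q-hG)_+-\bigl(Q-(h+1)G\bigr)_+ .
\]
These quantities sum to $Q-G$, and so $\Psi\ge Q+\lambda\ge\Phi(Q,\lambda)$.

If $G>\lambda$, let $H=\lceil Q/G\rceil$. The terms with $h\le H-2$ equal
$\lambda$ and those with $h\ge H$ vanish. If the term with $h=H-1$ also equals
$\lambda$ then $\Psi=G+H\lambda\ge Q/H+H\lambda$. Otherwise $H\ge2$ and, since
$G<Q/(H-1)$,
\[
   \Psi=(H-1)\lambda+Q-(H-2)G\ge(H-1)\lambda+\frac Q{H-1}.
\]
Either way $\Psi\ge\Phi(Q,\lambda)$, and \eqref{aim} is established.

Finally we return to the original parameters. We have $Q-1\ge p-12\mu$ and
$\lambda=\ell-4\mu$. As $p\ge\ell$, the ratios $Q/p$ and $\lambda/\ell$ are both
at least $1-12\mu/\ell$, and hence
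$\Phi(Q,\lambda)\ge(1-12\mu/\ell)\Phi(p,\ell)$. The remaining losses in
\eqref{aim} total at most $16\mu$, which is at most $(16\mu/\ell)\Phi(p,\ell)$
by \eqref{Phibounds}. This completes the proof of our main result.

\begin{theorem}[Lower bounds on storage]\label{thm.lower}
Let $\mu=\lceil\log_2(9p^2)\rceil$, and suppose that $r\ge2^\mu$, $\ell>4\mu$,
and $p\ge\ell+8\mu$. A reproducible one-pass algorithm that satisfies
\eqref{err1} for all nonnegative data has size
\[
   B\ge p+\Bigl(1-\frac{28\mu}{\ell}\Bigr)\Phi(p,\ell).
\]
If it satisfies \eqref{errinf} for all nonnegative data then
\[
   B\ge p+\ell+\Bigl(1-\frac{28\mu}{\ell}\Bigr)\Phi(p,\ell).
\]
\end{theorem}

We now compare with Theorems~\ref{thm.max} and~\ref{thm.sum}. There
$1\le J\le\Phi/\ell$, so when $r$ is bounded by a fixed power of $p$ the terms
involving $J$ and $r$ contribute only $O(\log p/\ell)\Phi$.

\begin{corollary}[Minimal storage]\label{cor.main}
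Assume \eqref{hyp} and $r\le p^{O(1)}$. The least size of a reproducible
one-pass algorithm is
\begin{align*}
   p+\ell+\bigl(1+O(\log p/\ell)\bigr)\Phi(p,\ell)
      &\quad\text{for \eqref{errinf}, with signed or nonnegative data},\\
   p+\bigl(1+O(\log p/\ell)\bigr)\Phi(p,\ell)
      &\quad\text{for \eqref{err1}, with nonnegative data}.
\end{align*}
Both values are attained by mergeable algorithms.
\end{corollary}

Conditions of the kind in \eqref{hyp} are unavoidable. If $nu\ge1$ then the
output $0$ satisfies \eqref{err1}, and if the range is narrow then exact
accumulation is cheap. We have not optimized the constants, however.
Theorem~\ref{thm.lower} is an asymptotic statement, sharp when
$\log p=o(\log n)$, and it gives no information for the parameters in
Table~\ref{table.size}.

For signed data with the bound \eqref{err1}, the second formula in the corollary
is a lower bound, and the first is an upper bound because \eqref{errinf} implies
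\eqref{err1}. The gap of $\ell$ bits is small compared with $\Phi$ when
$p\gg\ell$, but we have not closed it in general.

\section{Log-sum-exp and softmax}\label{sec.lse}

We wish to compute \eqref{lse} reproducibly in one pass with
\begin{equation}\label{lseerr}
   |\yhat-y|\le\epsilon=2^{-q},
\end{equation}
where $q$ is a positive integer. We allow $z_i=-\infty$, which represents a
masked entry, and we require $\yhat=-\infty$ if all entries are masked. The
finite inputs are assumed to lie in an interval of length $r$.

Write $z_i=j\log2+\rho$ with $j$ an integer and $|\rho|\le\log 2$. Evaluating
$\eu^\rho$ produces an approximation $x_i$ to $\eu^{z_i}$ with relative error at
most $u$, held as a significand and a separate exponent. It is a function of
$z_i$ alone, and no large exponential is formed. The nonzero $x_i$ have $O(r)$
possible exponents. Applying Algorithm~\ref{alg.sum} to them gives
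\begin{equation}\label{lsealg}
   \yhat=\log\shat=kW\log2+\log A_k .
\end{equation}
This is the familiar shifted formula for log-sum-exp, with the shift $kW\log2$
selected by \eqref{level}. For $nu\le1/2$, Theorem~\ref{thm.sum} gives
\[
   |\yhat-y|\le-\log(1-u)-\log(1-nu)\le4nu ,
\]
so precision $\ell+q+2$ suffices for \eqref{lseerr}. Any rounding in the final
evaluation of \eqref{lsealg} depends only on the state and so preserves
reproducibility. The softmax components $x_j/\shat$ are reproducible as well,
and each is within a factor $\eu^{\pm2\epsilon}$ of its exact value.

For the converse, suppose that the admissible inputs include a number within
$\epsilon$ of $j\log2$ for each $j=1\colon r$. Given an algorithm that satisfies
\eqref{lseerr}, feed it this number in place of $2^j$ and $-\infty$ in place of
$0$, and return $\shat=\eu^{\yhat}$. We obtain a reproducible summation
algorithm of the same size, with
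\[
   |\shat-s|\le(\eu^{2\epsilon}-1)s\le4\epsilon s .
\]
This is \eqref{err1} with precision $\ell+q-2$, so Theorem~\ref{thm.lower}
applies. A change of $2$ in $p$ changes $\Phi$ by at most $2$, and the two
bounds therefore agree.

\begin{theorem}[Reproducible log-sum-exp]\label{thm.lse}
Let $p=\ell+q$ and $\mu=\lceil\log_2(9p^2)\rceil$. Suppose that $\ell>4\mu$,
$q\ge8\mu+2$, and $2^\mu\le r\le p^{O(1)}$, and that the inputs are as described
above. The least size of a reproducible one-pass algorithm satisfying
\eqref{lseerr} is
\[
   p+\bigl(1+O(\log p/\ell)\bigr)\Phi(p,\ell).
\]
In particular, if also $\epsilon\ge1/n$ then it is
\[
   3\log_2n+2\log_2(1/\epsilon)+O(\log\log n).
\]
\end{theorem}

In the latter regime, recursive summation of the $x_i$ uses
$\log_2n+\log_2(1/\epsilon)$ bits to leading order but is not reproducible,
while Algorithm~\ref{alg.max} uses $4\log_2n+2\log_2(1/\epsilon)$.

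\section{Conclusions}\label{sec.conc}

A sum can be computed in a small accumulator either reproducibly in two passes
or nonreproducibly in one. We have shown that asking for both reproducibility
and a single pass costs $\Phi(p,\log_2n)$ further bits asymptotically, which is
about $2\sqrt{p\log_2n}$ when $p\gg\log_2n$. The reason is that an algorithm must
eventually discard its low-order digits, and it must prepare for each such loss
roughly $p$ binary orders of magnitude in advance. The trade-off between bin
width and number of bins is thus a property of the problem, and no other
representation avoids it.

Our bounds leave two matters open: the exact storage for signed data under
\eqref{err1}, which is determined here only to within $\log_2n$ bits, and lower
bounds with constants small enough to apply to the standard formats.

When storage is the main concern, we recommend binned summation for the bound
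\eqref{errinf}, and Algorithm~\ref{alg.sum} for sums of nonnegative terms,
including those in log-sum-exp and softmax. Each is asymptotically as compact as
any reproducible one-pass algorithm of the same accuracy.

\end{document}
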